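\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\ $\blacksquare$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\bar\partial}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Pseudoconvex shells and LCK metrics:\\[2mm] a direct proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
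{\bf Abstract}\\
A compact complex manifold is {\bf LCK with potential} if one of its
coverings carries a strictly plurisubharmonic function which the deck
group multiplies by constants. Ornea and Verbitsky showed that a
pseudoconvex shell in an algebraic cone determines such a function, and
that every LCK manifold with potential has a metric of this kind. We give
a direct proof. The first assertion follows from one identity between
volume forms, which also gives the exact range of the exponent. For the
second, the shell is cut out by a round sphere. The proof is the same in
all dimensions. It uses no Vaisman geometry, no averaging, and neither the
Rossi--Andreotti--Siu theorem nor the classification of surfaces.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{LCK manifolds with potential}

All manifolds are connected. LCK manifolds and cones have complex
dimension $n\geq 2$, and $dd^c=\sqrt{-1}\,\partial\db$.

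\begin{definition}
A compact complex manifold $M$ is {\bf locally conformally K\"ahler (LCK)
with potential} if some Galois covering of $M$ has a smooth real function
$\psi$ such that $dd^c\psi>0$ and each deck transformation multiplies
$\psi$ by a constant. We do not assume that $\psi$ is positive or proper.
\end{definition}

The model is $|z|^2$ on $\C^n\setminus 0$, with $\Z$ acting by dilations.
This potential is determined by the unit sphere and by its degree of
homogeneity. The main theorem of \cite{OV3} (Theorem 2.16 in the arXiv
version) replaces $\C^n$ by an algebraic cone, the dilations by a flow of
contractions, and the sphere by a strictly pseudoconvex cross-section of
the flow. It says that this always gives a potential when the degree is
large, and that every LCK manifold with potential is reached in this way.
We prove it as Theorem~\ref{main}.

\subsection{Survey of literature}

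The construction grew out of the metrics on Hopf manifolds found in
\cite{GO,KO}. It is also treated in \cite[Chapter 15]{OV7}. In \cite{OV3},
the direct part is deduced from a lemma on pairs of Hermitian forms. The
converse is obtained by averaging a potential along a logarithm of the
monodromy. The averaging is short, but it needs the cone, the logarithm
and a positive potential, and these come from a long chain of results.

The covering is first completed by a point \cite{OV2}, using the filling
theorem of Rossi and Andreotti--Siu \cite{Ro,AS}. The manifold is then
embedded in a Hopf manifold and deformed to a Vaisman manifold, whose
covering is known to be a cone. Positivity of the potential is a separate
theorem \cite{OV5}. Moreover, the filling theorem fails for $n=2$. For
surfaces, the only earlier route we know is \cite[Section 5]{OV4}. It uses
the classification of surfaces and the global spherical shell conjecture,
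for which a proof appeared only in 2026 \cite{Op,Li}.

Here the lemma on Hermitian forms is replaced by the identity
\eqref{det}. For the converse, we write down the cone structure, the flow
and the shell in linear coordinates. A reader who grants the one-point
completion, as \cite{OV3} does, needs only Section~\ref{shells}. In
Section~\ref{filling} we prove the completion as well, for all $n\geq2$,
by an $L^2$-estimate. Apart from textbook analysis and complex geometry
(see \cite{De,GR}), the only result we quote is the existence of
Gauduchon metrics.

Several ingredients are borrowed. Lemma~\ref{linear} goes back to Kato
\cite{Ka}, and its proof follows \cite{OV4}. Lemma~\ref{weights} is
essentially the linear case of a theorem of Morvan \cite{Mo}; see also
\cite{OV6}. The plan of Section~\ref{filling}, to fill a concave end by
producing holomorphic functions from an $L^2$-estimate, is that of
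Marinescu--Dinh \cite{MD}; see \cite{MY} for the Sasakian case. The
theorem of \cite{MD} needs a strictly plurisubharmonic function tending to
$-\infty$, which we do not have in advance. We work instead with the
incomplete K\"ahler metric, which Lemma~\ref{liouville} makes possible. The
estimate near the tip is the trick of Donnelly--Fefferman and Gromov
\cite{DF,Gr}. The compactness argument and the peak functions are in the
manner of H\"ormander \cite{Ho}. Weighted $\db$-theory on a cyclic
covering, in a different form, is also the basic tool of \cite{Op,Li}.

\section{Pseudoconvex shells and potentials}\label{shells}

\subsection{Cones, contractions and shells}

\begin{definition}
A {\bf closed algebraic cone} is an affine variety $\bar C$, smooth away
from a point $x_0$, with a $\C^*$-action which fixes only $x_0$ and has
positive weights on $T_{x_0}\bar C$. We call $C=\bar C\setminus x_0$ an
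{\bf open algebraic cone}.
\end{definition}

\begin{definition}
An automorphism $\gamma$ of a reduced complex space is a {\bf contraction}
to $x_0$ if $\gamma^k\to x_0$ uniformly on compact sets. A {\bf flow of
contractions} is a smooth action $\rho$ of $\R^{>0}$ on $\bar C$ by
holomorphic automorphisms such that $\rho(t)$ is a contraction to $x_0$
for $t<1$. Its generator is $\vec r=\frac{d}{dt}\big|_{t=0}\rho(e^t)$.
\end{definition}

\begin{remark}\label{domain}
Let $\gamma$ be a contraction and $W_0$ a relatively compact open
neighbourhood of $x_0$. Then $W=\bigcap_{k\geq0}\gamma^{-k}W_0$ reduces to
a finite intersection, so it is open, and $\gamma W\subset W$. The compact
set $K=\overline W\setminus\gamma W$ misses $x_0$. Every other orbit meets
$K$ when it first enters $W$. In particular, the quotient of an open cone
by a contraction is compact.
\end{remark}

\begin{definition}
A {\bf pseudoconvex shell} for $\rho$ is a smooth real hypersurface
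$S\subset C$ with definite Levi form which crosses every orbit of $\rho$
in $C$ once and transversally.
\end{definition}

\begin{theorem}\label{main}
Let $C$ be an open algebraic cone, $\rho$ a flow of contractions, $S$ a
pseudoconvex shell, and $q>1$. Let $\sigma$ be an automorphism of $C$ of
finite order which commutes with $\rho$ and preserves $S$, for example the
identity.
\begin{description}
\item[(i)] For each $\lambda\in\R$, exactly one function $\phi_\lambda$ on
$C$ satisfies $\operatorname{Lie}_{\vec r}\phi_\lambda=\lambda\phi_\lambda$
and $\phi_\lambda|_S=1$.
\item[(ii)] For all large $\lambda$, the function $\phi_\lambda$ is
strictly plurisubharmonic, and $\phi_\lambda^{-1}dd^c\phi_\lambda$ is an
LCK metric with potential on $C/\langle\sigma\rho(q)\rangle$.
\item[(iii)] Conversely, every LCK manifold with potential $M$ is such a
quotient, and hence carries such a metric. If $M$ is already given as
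$C/\langle\rho(q)\rangle$, one can keep $C,\rho,q$ and take
$\sigma=\mathrm{id}$.
\end{description}
\end{theorem}

\begin{remark}
Transversality is tacit in the arXiv version of \cite{OV3} and explicit in
the published one. It is necessary for $\phi_1$ to be smooth. The factor
$\sigma$ is not written in \cite[Theorem 2.16]{OV3}. Allowing it makes (ii)
more general, and without it the first assertion of (iii) is false
(Example~\ref{twist}).
\end{remark}

\subsection{From a shell to a potential}

\begin{pf}[Proof of (i) and (ii)]
The map $\R\times S\to C$, $(t,x)\mapsto\rho(e^t)x$, is a diffeomorphism.
Let $u:C\to\R$ be the coordinate $t$. Integration along the orbits gives
(i), with $\phi_\lambda=e^{\lambda u}$. Since
$C/\langle\rho(q)\rangle\cong S^1\times S$, the shell is compact and
connected.

We first fix the sign of the Levi form $dd^cu|_H$, where
$H=\ker\partial u$. Embed $\bar C$ in $\C^N$ with $x_0=0$. On the compact
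set $\{u\leq0\}\cup\{x_0\}$, the strictly plurisubharmonic function
$|z|^2$ takes its maximum at a point of $S$. There $d|z|^2=a\,du$ with
$a\geq0$, and the second derivative test on $S$ gives
$a\,dd^cu\geq dd^c|z|^2>0$ on $H$. By connectedness and
$\rho$-invariance, $dd^cu|_H>0$ everywhere.

Thus $\Omega=n\,du\wedge d^cu\wedge(dd^cu)^{n-1}$ is a positive volume
form, and $(dd^cu)^n=-\kappa\,\Omega$ for a $\rho$-invariant function
$\kappa$. Put $\omega_\lambda=dd^cu+\lambda\,du\wedge d^cu$. Then
\begin{equation}\label{det}
dd^c\phi_\lambda=\lambda\phi_\lambda\,\omega_\lambda,
\qquad \omega_\lambda^n=(\lambda-\kappa)\,\Omega .
\end{equation}
Being positive on the hyperplane $H$, the form $\omega_\lambda$ has at
least $n-1$ positive eigenvalues. The remaining one has the sign of
$\lambda-\kappa$. So, for $\lambda>0$,
\[
dd^c\phi_\lambda>0\quad\Longleftrightarrow\quad\lambda>\max_S\kappa .
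\]
Finally, $\sigma\rho(q)$ adds $\log q$ to $u$. It therefore generates a
free, proper, cocompact action, and multiplies $\phi_\lambda$ by
$q^\lambda$.
\end{pf}

\subsection{Linear models of contractions}

\begin{lemma}\label{linear}
Let $\gamma$ be a contraction of a reduced complex space $Z$ to $x_0$.
There are a closed embedding $F:Z\to\C^N$ and a matrix $A$, with
eigenvalues $0<|\alpha_i|<1$, such that $F\circ\gamma=AF$. Every
automorphism commuting with $\gamma$ is also induced by a unique linear
map.
\end{lemma}

\begin{pf}
Let $\mathfrak m$ be the maximal ideal at $x_0$, and $p$ the
characteristic polynomial of $\gamma^*$ on $\mathfrak m/\mathfrak m^2$, so
that $p(0)\neq0$. Take $W,K$ as in Remark~\ref{domain}. Let $E$ be the
Banach space of bounded holomorphic functions on $W$ vanishing at $x_0$.
We choose $W$ so small that $E$ maps onto $\mathfrak m/\mathfrak m^2$.

By Montel's theorem, a power of $T=\gamma^*|_E$ is compact. By the
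Riesz--Schauder theorem, for some $k\geq1$ the space $V=\ker p(T)^k$ is
finite-dimensional and $E=V\oplus\operatorname{im}p(T)^k$. The second
summand maps to zero in $\mathfrak m/\mathfrak m^2$, by Cayley--Hamilton.
Hence a basis of $V$ defines a map $F$ which is an embedding near $x_0$.
We have $F\circ\gamma=AF$, where $A$ is invertible because $p(0)\neq0$,
and $A^j\to0$ because $T^jf\to0$ for all $f\in E$.

The formula $F=A^{-j}F\circ\gamma^j$ extends $F$ to an injective immersion
of $Z$. It is proper, since the sets $\gamma^{-j}K$, $j\geq1$, cover
$Z\setminus W$ and their images $A^{-j}F(K)$ tend to infinity. Now $V$ is
the space of all holomorphic functions on $Z$ which vanish at $x_0$ and
are killed by $p(\gamma^*)^k$. This gives the last assertion.
\end{pf}

In a Jordan basis, write $A=De^L$, where $D=\diag(\alpha_i)$ and $L$ is
strictly triangular and commutes with $D$. Call $w\in\C^N$ {\bf
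admissible} if $\alpha^I=\alpha^J$ implies $I\cdot w=J\cdot w$ for all
multi-indices $I,J$. In this case $\diag(w)$ commutes with $L$.

\begin{lemma}\label{weights}
A closed analytic set $Y\subset\C^N$ with $AY=Y$ is algebraic. It is
preserved by $e^{tL}$ and $e^{t\diag(w)}$ for all $t\in\C$ and all
admissible $w$.
\end{lemma}

\begin{pf}
Let $P_\mu$ be the span of the finitely many monomials $z^I$ with
$\alpha^I=\mu$. It is an eigenspace of $D^*$, so it is preserved by
$e^{tL}$. Let $f=\sum f_\mu$, $f_\mu\in P_\mu$, be a germ at $0$ vanishing
on $Y$, and let $f^{(d)}$ be its Taylor polynomial of degree $d$. Fix $a$
with $\max|\alpha_i|<a<1$. For $z\in Y$ and $k\to\infty$ we have
$f(A^kz)=0$, hence
\[
\sum_\mu\mu^k f^{(d)}_\mu(e^{kL}z)=O(a^{dk}).
\]
This is a finite sum of exponentials whose coefficients are polynomials in
$k$. Its generating function has a pole at $1/\mu$ for each non-zero
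coefficient, so the coefficients with $|\mu|>a^d$ vanish. Letting
$d\to\infty$, we see that all the polynomials $f_\mu\circ e^{tL}\in P_\mu$
vanish on $Y$.

Let $Y'\supset Y$ be their common zero set, as $f,\mu,t$ vary. It is
preserved by $e^{tL}$, and also by $D$ and $e^{t\diag(w)}$, which act on
each $P_\mu$ by scalars. It agrees with $Y$ near $0$. Both sets are
invariant under the contraction $A$, so $Y=Y'$.
\end{pf}

\subsection{Round spheres as shells}

We use the following theorem, whose proof is postponed to
Section~\ref{filling}. For $n\geq3$ and a positive proper potential, it is
due to Ornea and Verbitsky \cite{OV2}.

\begin{theorem}\label{completion}
Every LCK manifold with potential has the form
$(\hat X\setminus x_0)/\langle\gamma\rangle$, where $\hat X$ is a normal
complex space and $\gamma$ is a contraction of $\hat X$ to $x_0$.
\end{theorem}

\begin{pf}[Proof of (iii)]
By Theorem~\ref{completion} and Lemma~\ref{linear},
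$M=C/\langle A\rangle$, where $\bar C=C\cup0$ is a closed analytic subset
of $\C^N$. The admissible vectors form a subspace defined over
$\mathbb Q$. It contains the positive vector $(-\log|\alpha_i|)$, and hence
a vector of positive integers. By Lemma~\ref{weights}, the $\C^*$-action
with these weights makes $\bar C$ a closed algebraic cone.

The subgroup of $\C^*$ generated by the $\alpha_i$ is the product of a
finite group and a free abelian group. Choosing logarithms of a basis of
the latter, we get $\alpha_i^{-1}=\zeta_ie^{w_i}$, with $\zeta_i$ roots of
unity and $w$ admissible. Put
\[
B=\diag(w)-L,\qquad \rho(e^t)=e^{tB},\qquad \sigma=\diag(\zeta_i).
\]
Then $A^{-1}=\sigma\rho(e)$, and $\sigma$ commutes with $\rho$. By
Lemma~\ref{weights}, $\rho$ preserves $C$, and therefore so does $\sigma$.

Rescale the basis vectors so that $\|L\|<\min\operatorname{Re}w_i$. Then
$\frac{d}{dt}\log|e^{tB}z|$ is bounded below by a positive constant. So
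$\rho$ is a flow of contractions, and its orbits cross the unit sphere
once and transversally. The set $S=C\cap\{|z|=1\}$ is a regular level of
the strictly plurisubharmonic function $|z|^2$ on $C$. Hence it is a
shell, and it is clearly $\sigma$-invariant.

If $M$ is given as $C/\langle\rho(q)\rangle$, apply Lemma~\ref{linear} to
$\rho(1/q)$. It gives $\rho(e^t)=e^{tB}$, where the eigenvalues of $B$
have positive real part. The unit sphere of a rescaled Jordan basis of $B$
again cuts out a shell.
\end{pf}

\section{Completing the K\"ahler covering by a point}\label{filling}

\subsection{The covering and its scale function}

We first pass to a cyclic covering, as in \cite{OV1}. Write
$\psi=e^v\psi_0$, where $\psi_0$ and $\theta=dv$ are defined on $M$.
Positivity of the form $e^{-v}dd^c(e^v\psi_0)$ on $M$ is a $C^1$-open
condition on the closed form $\theta$, so we may make $[\theta]$ rational.
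It is non-zero, because a compact manifold has no strictly
plurisubharmonic function. Now $\psi$ lives on a $\Z$-covering $X$ of $M$,
and a generator $\gamma$ of the deck group satisfies $\gamma^*\psi=c\psi$
with $0<c<1$. We give $X$ the K\"ahler metric $\omega=dd^c\psi$.

By Gauduchon's theorem \cite{Ga}, every conformal class of Hermitian forms
on a compact complex $n$-manifold contains a form $\omega_G$ with
$dd^c\omega_G^{n-1}=0$. Apply this to the class of $\omega$, and write
$\omega=s\,\omega_G$ on $X$. Then $\gamma^*s=cs$, the map
$s:X\to\R^{>0}$ is proper, and {\em the function $s^{1-n}$ is harmonic.}
Scaling by $\gamma$ from a compact fundamental domain gives
\begin{equation}\label{scale}
|ds|+|d\psi|\lesssim s^{1/2},\qquad |\mathrm{Ric}|\lesssim s^{-1},\qquad
\operatorname{vol}\{s<\epsilon\}\lesssim\epsilon^n,
\end{equation}
where $\lesssim$ is inequality up to a constant factor.

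Let $\hat X=X\cup\{x_0\}$, with $s(x_0)=0$ and with the sets
$\{s<\epsilon\}$ as basic neighbourhoods of $x_0$. Let $\mathcal A$ be the
algebra of continuous functions on $\hat X$ which are holomorphic on $X$.

Fix a smooth real function $\Phi$, equal to $0$ for $s\leq1$ and to $\psi$
for $s\geq2$. All $L^2$-norms and formal adjoints refer to the measure
$e^{-\Phi}\omega^n$. On functions, put $\Box=\db^*\db$.

\subsection{Holomorphic functions on the covering}

\begin{lemma}\label{liouville}
(a) A bounded holomorphic function on a punctured neighbourhood of $x_0$
has a limit at $x_0$.

(b) If $\|h\|<\infty$ and $\Box h=0$, then $h\in\mathcal A$.
\end{lemma}

\begin{pf}
Suppose that $h$ is harmonic on $\{0<s\leq r\}$ and $h=o(s^{1-n})$ at
$x_0$. The maximum principle for $|h|-\epsilon s^{1-n}$, with
$\epsilon\to0$, gives
\begin{equation}\label{max}
\sup_{0<s\leq r}|h|=\max_{s=r}|h|.
\end{equation}

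(a) We argue as in \cite{OV2}. Let $f$ be the function. A subsequence of
$f\circ\gamma^k$ converges locally uniformly on $X$ to some $f_\infty$. By
\eqref{max}, $\max_{s=r}|f|$ is monotone in $r$, so
$\max_{s=r}|f_\infty|$ does not depend on $r$. Hence $f_\infty$ is
constant. Applying \eqref{max} to $f-f_\infty$ shows that $f\to f_\infty$
at $x_0$.

(b) The function $h$ is harmonic for $s\leq1$. The interior estimate for
the harmonic functions $h\circ\gamma^k$ gives
\[
\sup_{c^{k+1}\leq s\leq c^k}|h|^2\lesssim
c^{-nk}\int_{s<c^{k-1}}|h|^2\omega^n=o(c^{-nk}).
\]
Thus $h=o(s^{-n/2})$. Since $n\geq2$, this is $o(s^{1-n})$, and $h$ is
bounded near $x_0$ by \eqref{max}.

Let $\chi$ be a real cut-off function, equal to $1$ for
$2\epsilon\leq s\leq1/\epsilon$ and supported in
$\epsilon\leq s\leq2/\epsilon$, with $|d\chi|^2\lesssim1/s$. Integrating
by parts and using \eqref{scale}, we get
\[
\|\db(\chi h)\|^2=\|h\,\db\chi\|^2\lesssim
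\epsilon^{n-1}\sup_{s\leq1}|h|^2+\epsilon\|h\|^2\longrightarrow0 .
\]
So $h$ is holomorphic, and (a) applies.
\end{pf}

\begin{lemma}\label{estimate}
For each $f\in C_c^\infty(X)$ there is $h\in\mathcal A$ with
$\|f-h\|\lesssim\|\db f\|$, where the constant does not depend on $f$.
\end{lemma}

\begin{pf}
{\bf Step 1.} For a compactly supported $(0,1)$-form $g$, put
$Q(g)=\|\db g\|^2+\|\db^*g\|^2$. We claim that, for a fixed compact set
$K\subset X$,
\begin{equation}\label{basic}
\|g\|^2\lesssim Q(g)+\int_K|g|^2\omega^n .
\end{equation}
By a partition of unity, it suffices to prove $\|g\|^2\lesssim Q(g)$ for
$g$ supported in $\{s>R\}$, with $R$ large, and for $g$ supported in
$\{s<1\}$. In the first case this is the Bochner--Kodaira inequality,
because $dd^c\Phi+\mathrm{Ric}\geq\omega/2$ there, by \eqref{scale}.

In the second case the weight is trivial, and $\eta=d^c\psi$ is bounded.
Put $\beta=\omega\wedge g=d(\eta\wedge g)+\eta\wedge dg$. The Laplacian
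$\Delta_d=2\Delta_{\db}$ commutes with multiplication by $\omega$, so
$\|dg\|^2+\|d^*\beta\|^2\lesssim Q(g)$. The claim now follows from
\[
(n-1)\|g\|^2=\|\beta\|^2
=\langle\eta\wedge g,d^*\beta\rangle+\langle\eta\wedge dg,\beta\rangle
\lesssim\|g\|\,Q(g)^{1/2}.
\]

{\bf Step 2.} We show that $\|\db\xi\|\lesssim\|\Box\xi\|$ for
$\xi\in C_c^\infty(X)$. Otherwise there are forms $g_j=\db\xi_j$ of norm
$1$ with $Q(g_j)=\|\Box\xi_j\|^2\to0$. By ellipticity and Rellich's lemma,
a subsequence converges in $L^2(K)$. By \eqref{basic}, it converges in
$L^2$ to a form $g$ of norm $1$. But
$\langle g,g_k\rangle=\lim_j\langle\Box\xi_j,\xi_k\rangle=0$ for all $k$,
a contradiction.

{\bf Step 3.} Let $f_1$ be the orthogonal projection of $f$ to the closure
of $\Box C_c^\infty(X)$, and put $h=f-f_1$. Then $\Box h=0$ weakly, so $h$
is smooth, and $h\in\mathcal A$ by Lemma~\ref{liouville}. By Step 2,
\[
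|\langle f_1,\Box\xi\rangle|=|\langle\db f,\db\xi\rangle|
\lesssim\|\db f\|\,\|\Box\xi\|
\]
for all $\xi\in C_c^\infty(X)$. Hence $\|f_1\|\lesssim\|\db f\|$.
\end{pf}

\begin{lemma}\label{separate}
The algebra $\mathcal A$ separates the points of $\hat X$.
\end{lemma}

\begin{pf}
Put $t=c^{-k}$, with $k\geq0$. Pulling back by $\gamma^{-k}$ shows that
Lemma~\ref{estimate} holds, with no larger constant, for the weight
$\Phi\circ\gamma^{-k}$. On any given compact set, this weight equals
$t\psi$ once $k$ is large.

Let $x\neq y$ be points of $X$ with $\psi(y)\leq\psi(x)$. In a small
coordinate ball centred at $x$ and missing $y$, Taylor's formula gives
$\psi-\psi(x)\geq2\operatorname{Re}P+a|z|^2$, where $a>0$ and $P$ is a
holomorphic polynomial vanishing at $x$. Take $f=\chi e^{tP}$, where
$\chi$ has compact support in the ball and equals $1$ near $x$. Choose
$\delta>0$ with $a|z|^2\geq2\delta$ on the support of $\db\chi$. Let
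$U\Subset X$ be a neighbourhood of $\{x,y\}$ on which $\db\chi=0$ and
$\psi<\psi(x)+\delta$. For large $k$ we obtain $h\in\mathcal A$ with
\[
e^{-\delta t}\int_U|f-h|^2\omega^n\lesssim
\int_X|\db f|^2e^{-t(\psi-\psi(x))}\omega^n\lesssim e^{-2\delta t}.
\]
As $f-h$ is holomorphic on $U$, we get $h(x)\to1$ and $h(y)\to0$ when
$k\to\infty$.

If some $x\in X$ were not separated from $x_0$, neither would $\gamma x$
be, since $\gamma^*\mathcal A=\mathcal A$. Then $x$ and $\gamma x$ would
not be separated from each other.
\end{pf}

\subsection{The complex structure at the origin}

\begin{pf}[Proof of Theorem~\ref{completion}]
{\bf Step 1.} Let $\Sigma=\{s=r\}$ be a regular level. By
Lemma~\ref{separate}, finitely many functions in $\mathcal A$ vanish at
$x_0$ and have no common zero on $\Sigma$. Since $\dim_\R\Sigma<2n$,
Sard's theorem gives the same for $n$ generic linear combinations of them.
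These define a map $\pi:\hat X\to\C^n$. Take a ball $\mathbb B$ around $0$
disjoint from $\pi(\Sigma)$, and put
$W=\pi^{-1}(\mathbb B)\cap\{s<r\}$. Then $\pi:W\to\mathbb B$ is proper,
and $W^*=W\setminus\pi^{-1}(0)$ is dense in $W$. Compact analytic subsets
of $X$ are finite, because $\psi$ is strictly plurisubharmonic. So
$W^*\to\mathbb B\setminus0$ is a finite branched covering.

Choose $g\in\mathcal A$ injective on one unramified fibre. The
coefficients of the polynomial
\[
\prod_{x\in W,\ \pi(x)=b}(\tau-g(x))
\]
are bounded holomorphic functions of $b\neq0$ off the branch locus, so
they extend to $\mathbb B$. Let $Y$ be the normalization of the
hypersurface which this polynomial defines in $\mathbb B\times\C$. Over
$\mathbb B\setminus0$, the map $(\pi,g)$ from the manifold $W^*$ onto the
hypersurface is finite and generically injective. By uniqueness of
normalization, there is a biholomorphism $j:Y\setminus Y_0\to W^*$ over
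$\mathbb B\setminus 0$, where $Y_0$ is the finite fibre over $0$.

{\bf Step 2.} Let $y$ tend to a point of $Y_0$. Then $j(y)$ stays in a
compact subset of $W$, and $f(j(y))$ converges for each $f\in\mathcal A$,
since $Y$ is normal. By Lemma~\ref{separate}, $j(y)$ converges. So $j$
extends to a continuous map $Y\to W$ over $\mathbb B$. This map is proper
and has dense image, hence it is onto.

By properness, $j$ identifies a small punctured neighbourhood of $x_0$
with a disjoint union of punctured neighbourhoods of the points of
$j^{-1}(x_0)$. There is only one such point, for otherwise a locally
constant function would contradict Lemma~\ref{liouville}(a). Thus $j$ is a
homeomorphism over a neighbourhood of $x_0$, and it makes $\hat X$ a
normal complex space. By normality, the homeomorphism $\gamma$ of $\hat X$
is biholomorphic. It is a contraction because $\gamma^*s=cs$.
\end{pf}

This completes the proof of Theorem~\ref{main}.

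\subsection{An example and a remark}

\begin{example}\label{twist}
Let $G$ be the group generated by $\diag(e^{2\pi i/3},e^{-2\pi i/3})$ and
$(z_1,z_2)\mapsto(z_2/2,z_1/2)$. It acts freely on $\C^2\setminus0$, and
the quotient $M$ is LCK with potential $|z|^2$. The group
$\pi_1(M)=G=(\Z/3)\rtimes\Z$ is not abelian. If $M$ arose in
Theorem~\ref{main} with $\sigma=\mathrm{id}$, it would be diffeomorphic to
$S^1\times S$. Every surjection $G\to\Z$ has kernel $\Z/3$, so $G$ would
be $\Z\times\Z/3$. Hence $\sigma$ cannot be omitted from (iii).
\end{example}

\begin{remark}
The potential $\phi_\lambda$ is positive, so Theorem~\ref{main} recovers
the existence of a positive potential \cite{OV5}. Also,
Theorem~\ref{completion} and Lemma~\ref{linear} embed every LCK manifold
with potential in a linear Hopf manifold. For surfaces, this is the
statement deduced in \cite{OV4} from the global spherical shell
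conjecture.
\end{remark}

\end{document}
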